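\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\lbd}{\underline{\dim}_B}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Dimension Rigidity of Non-conformal Hyperbolic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conformal repeller is either a manifold or has dimension strictly larger than its topological dimension. This paper proves dichotomies of this kind without conformality, and with no genericity, irreducibility or domination assumption. Under an explicit pinching condition, a repeller or a slice of a hyperbolic set whose lower box dimension equals its topological dimension is a topological manifold. In particular, a $C^{1+\alpha}$ average conformal hyperbolic set is a manifold or has Hausdorff dimension larger than its topological dimension. For self-affine sets of topological dimension two the pinching threshold is sharp. In dimension one no pinching is needed: a connected attractor of a smooth iterated function system, with arbitrary overlaps, is a point or an arc or has Hausdorff dimension larger than one.
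\end{abstract}

\maketitle

\section{Introduction}

Bowen's paper \cite{Bo79} on quasi-circles started two lines of research in the dimension theory of dynamical systems. The first computes the dimension of an invariant set as the zero of a pressure function. The second concerns rigidity: the limit set of a quasi-Fuchsian group is a round circle or has Hausdorff dimension larger than one. For conformal dynamics both lines are now well developed.

For non-conformal dynamics, most work has followed the first line. Falconer \cite{Fa94} and Cao, Pesin and Zhao \cite{CPZ} gave bounds for the dimension of repellers. Exact formulas were proved for average conformal repellers by Ban, Cao and Hu \cite{BCH}, and for average conformal hyperbolic sets by Wang, Wang, Cao and Zhao \cite{WWCZ}. Formulas are also known for strongly irreducible planar self-affine sets \cite{BHR} and, by recent work of Li, Pan, Tong and Xu \cite{LPTX}, for generic surface repellers.

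These formulas do not say which sets have the least dimension that their topology allows. Moreover, generic or irreducible systems are not the only ones to consider here, since the basic examples of least dimension are reducible. In this paper we take up the second line for non-conformal systems, and ask when the topology of an invariant set forces it to be a fractal.

\subsection{Notions and Set-up}
We write $\dim_T$, $\dim_H$ and $\lbd$ for the topological, Hausdorff and lower box dimensions. For an invertible linear map $A$ let $m(A)=\|A^{-1}\|^{-1}$. Throughout, $0<\alpha<1$.

A \emph{basic set} of a diffeomorphism $f$ is a transitive locally maximal hyperbolic set $\Lambda$, with splitting $E^s\oplus E^u$. Its \emph{unstable slices} are the sets $W^u_\beta(x)\cap\Lambda$, $x\in\Lambda$, where the local unstable manifolds are taken to be small open discs. They all have the same topological dimension $k_u$. Stable slices and $k_s$ are defined in the same way. A \emph{repeller} of a map $f$ is a compact set $\Lambda=f(\Lambda)$ on which $f$ is expanding and transitive, and which equals $\{x: f^nx\in U \text{ for all } n\ge0\}$ for some neighbourhood $U$ of $\Lambda$. For a repeller, $E^u$ means the whole tangent space.

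We call $E^u$ \emph{$\kappa$-pinched} if there is $C>0$ such that
\[
\|D_xf^n|_{E^u}\|\le C\,m(D_xf^n|_{E^u})^\kappa\qquad\text{for all } x\in\Lambda,\ n\ge1 .
\]
Pinching of $E^s$ is defined using $f^{-1}$. The set $\Lambda$ is \emph{average conformal} if every ergodic measure on it has just one positive Lyapunov exponent and, for a basic set, just one negative exponent. By \cite[Theorem 4.2]{BCH} and \cite[Lemma 2.1]{WWCZ}, the bundles are then $\kappa$-pinched for every $\kappa>1$.

A \emph{self-affine set} is a nonempty compact set $K=\bigcup_i\varphi_i(K)\subset\R^d$, where the $\varphi_i$ are finitely many invertible affine contractions. It is \emph{$\kappa$-pinched} if $m(A)\ge C^{-1}\|A\|^\kappa$ for the linear part $A$ of every composition of the $\varphi_i$. It satisfies the \emph{strong open set condition} if there is an open set $U$ meeting $K$ such that the sets $\varphi_i(U)$ are disjoint subsets of $U$.

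\subsection{Rigidity of Conformal Sets}
Bowen's dichotomy was carried over to Julia sets by Sullivan \cite{Su} and Zdunik \cite{Zd}, and to finitely generated Kleinian groups of the Riemann sphere by Bishop and Jones \cite{BJ}. In higher dimensions it takes the following form: the limit set is a piece of a manifold, or it is a fractal in Mandelbrot's sense, that is, $\dim_H>\dim_T$. This was proved for conformal iterated function systems by Mayer and Urba\'nski \cite{MU} (see also \cite{Kae}), and for geometrically finite groups by Kapovich \cite{Kap}. Das, Simmons and Urba\'nski \cite{DSU} unified these results. Bonk and Kleiner \cite{BK} proved a metric version for uniformly quasi-M\"obius actions.

These arguments rely on the dynamics magnifying small balls with bounded distortion. The non-conformal dichotomies for invariant graphs, such as those in \cite{RS,LPTX}, concern sets which are known in advance to be manifolds.

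\subsection{Statement of Main Results}
The first theorem holds in every ambient dimension and every topological dimension.

\begin{maintheorem}\label{A}
Let $\Lambda$ be a basic set of a $C^{1+\alpha}$ diffeomorphism, and let $k=k_u$. Suppose that $E^u$ is $\kappa$-pinched, where
\begin{equation}\label{pinch}
\kappa<1+\alpha\qquad\text{and}\qquad (k-1)\kappa<k .
\end{equation}
Then either all unstable slices are topological $k$-manifolds, or there is $c>0$ such that
\[
\lbd\big(W^u_\beta(x)\cap\Lambda\big)\ge k+c\qquad\text{for all }x\in\Lambda .
\]
Likewise, a repeller $\Lambda$ of a $C^{1+\alpha}$ map that satisfies \eqref{pinch} with $k=\dim_T\Lambda$ is a topological manifold or has $\lbd\Lambda>\dim_T\Lambda$.
\end{maintheorem}

\begin{corollary}\label{cor}
Let $f$ be of class $C^{1+\alpha}$.
\begin{enumerate}
\item An average conformal basic set or repeller $\Lambda$ of $f$ is a topological manifold or satisfies $\dim_H\Lambda>\dim_T\Lambda$.
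\item Let $\Lambda$ be a basic set with Lipschitz holonomies, and let Theorem \ref{A} apply to both $f$ and $f^{-1}$. Then $\Lambda$ is a topological manifold or satisfies $\lbd\Lambda>\dim_T\Lambda$.
\end{enumerate}
\end{corollary}

Pinching persists under $C^1$ perturbations, with an arbitrarily small increase of $\kappa$. Hence, by the bunching criterion of \cite{PSW}, part (2) covers a whole $C^2$ neighbourhood of every $C^2$ average conformal system.

Unlike in the conformal case, the manifold need not be smooth. The map $(x,y)\mapsto(2x,2y+\cos2\pi x)$ of $(\R/\mathbb Z)\times\R$ has an average conformal repeller of dimension one, the graph of the nowhere differentiable function $-\sum_{n\ge0}2^{-n-1}\cos(2^{n+1}\pi x)$.

The same proof applies to self-affine sets, and there the second inequality in \eqref{pinch} cannot be dropped.

\begin{maintheorem}\label{B}
\begin{enumerate}
\item Let $K$ be a $\kappa$-pinched self-affine set satisfying the strong open set condition. Let $k=\dim_TK$, and suppose $(k-1)\kappa<k$. Then $K$ is homeomorphic to a subset of $\R^k$, or $\lbd K>k$.
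\item For every $\kappa>2$ there is a $\kappa$-pinched self-affine set in $\R^3$, satisfying the strong open set condition, whose topological, Hausdorff and box dimensions all equal $2$, and no nonempty open subset of which embeds in $\R^2$.
\end{enumerate}
\end{maintheorem}

Thus for $k=2$ the threshold $\kappa=2$ is sharp. For $k=1$, part (1) places no restriction on the matrices. For connected sets the last theorem goes further. It is a counterpart of Bowen's theorem with no condition on the derivative and no separation condition.

\begin{maintheorem}\label{C}
Let $K$ be the attractor of finitely many $C^\infty$ contracting embeddings of a closed ball of $\R^d$ into its interior; for example, any self-affine set. If $K$ is connected, then $K$ is a point or an arc, or $\dim_HK>1$.

Similarly, an infinite locally connected repeller of a $C^\infty$ map is a finite union of disjoint circles, or has Hausdorff dimension larger than $1$.
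\end{maintheorem}

We do not know whether $\lbd$ can be replaced by $\dim_H$ in Theorem \ref{A}. Nor do we know whether pinching is needed for basic sets and repellers, since the example in Theorem \ref{B} is not a repeller.

The main tool for Theorems \ref{A} and \ref{B} is an iterated volume attached to a flag. It transforms exactly under triangular maps, and it stays away from zero along a minimal set of flags. Either this volume grows exponentially under subdivision, which raises the dimension, or it is additive. In the second case a coordinate projection is a chart.

Section \ref{prelim} introduces the iterated volume and proves a criterion for a map to be a chart. Section \ref{proofs} contains the proofs of the three theorems.

\section{Definitions and Preliminaries}\label{prelim}

Below, $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Dimensions of Sets}
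Let $N(A,r)$ be the least number of balls of radius $r$ covering $A$, so that $\lbd A=\liminf_{r\to0}\log N(A,r)/\log(1/r)$. We use the following facts about a compact set $A\subset\R^d$. See \cite{HW} for the first three, and \cite[Theorem 7.7]{Ma} for the last.
\begin{enumerate}
\item[(D1)] $\dim_TA\le\dim_HA\le\lbd A$.
\item[(D2)] $\dim_TA\le n$ if and only if $A$ has open covers of arbitrarily small mesh in which each point lies in at most $n+1$ members. If $\dim_TA\le1$, every map from a closed subset of $A$ to a circle extends to $A$.
\item[(D3)] If $\dim_TA=n\ge1$, then $A$ contains a \emph{Cantor manifold}: a compact $n$-dimensional set that cannot be disconnected by removing a set of dimension at most $n-2$.
\item[(D4)] If $g:A\to\R$ is Lipschitz and $\dim_Hg^{-1}(y)\ge\delta>0$ for a set of $y$ of positive measure, then $\dim_HA\ge1+\delta$.
\end{enumerate}

\subsection{Affine Families}
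The following notion covers both self-affine sets and linearized slices of basic sets.

\begin{definition}
An \emph{affine family} consists of a compact metric space $S$, a finite cover of $S$ by clopen sets $S_e$, continuous maps $S_e\ni s\mapsto se\in S$, nonempty compact sets $X_s\subset\R^d$, and invertible affine maps $\varphi_{s,e}$ for $s\in S_e$. Both $X_s$ (in the Hausdorff metric) and $\varphi_{s,e}$ depend continuously on $s$, and
\[
X_s=\bigcup_{e:\,s\in S_e}\varphi_{s,e}(X_{se}).
\]
If $w=e_1\cdots e_n$ is a word for which $sw$ is defined, put $\varphi_{s,w}=\varphi_{s,e_1}\circ\varphi_{se_1,e_2}\circ\cdots$. Let $A_{s,w}$ be its linear part, and call $X_{s,w}=\varphi_{s,w}(X_{sw})$ a \emph{cylinder}. We require:
\begin{enumerate}
\item[(F1)] for every $s$, the points $sw$ are dense in $S$;
\item[(F2)] $\|A_{s,w}\|\le C\theta^{|w|}$ for some $\theta<1$;
\item[(F3)] there are $\ell$ and $b\in(0,1)$ such that, for all $s$ and $n\ge1$, each word $w$ of length $n$ has an extension $w^*$ by at most $\ell$ letters, with the sets $X_{s,w^*}$ at mutual distances at least $b^n$.
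\end{enumerate}
The family is \emph{$\kappa$-pinched} if $m(A_{s,w})\ge C^{-1}\|A_{s,w}\|^\kappa$ for all $s$ and $w$.
\end{definition}

\subsection{Iterated Volumes}
Fix $I\subset\{1,\dots,d\}$ with $k$ elements, and let $\pi_I(y)=(y_j)_{j\in I}$. For a compact set $A\subset\R^d$, let $A_t$ be its slice at $y_1=t$, with coordinates $y_2,\dots,y_d$. Put $I'=I\setminus\{1\}$ and define
\[
\Phi_I(A)=\int\Phi_{I'}(A_t)\,dt\quad\text{if }1\in I,\qquad
\Phi_I(A)=\sup_t\Phi_{I'}(A_t)\quad\text{if }1\notin I .
\]
When no coordinate is left, the value is $1$ on the point and $0$ on the empty set.

A \emph{box} is a product $Q=\prod_{j\in I}Q_j$ of nondegenerate compact intervals. If $1\in I$, we say that $A$ \emph{$I$-covers} $Q$ when $A_t$ $I'$-covers $\prod_{j\in I'}Q_j$ for every $t\in Q_1$. If $1\notin I$, we require this for some $t$. When no coordinate is left, we require the set to be nonempty. A set is \emph{$I$-thick} if it $I$-covers some box.

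An affine map is \emph{triangular} if its linear part is lower triangular with positive diagonal entries. We write $A_n\rightsquigarrow A$ if the $A_n$ are uniformly bounded and every accumulation point of a sequence $x_n\in A_n$ lies in $A$.

\begin{lemma}\label{vol}
On compact sets, $\Phi_I$ is monotone and finitely subadditive. Moreover:
\begin{enumerate}
\item If $A_n\rightsquigarrow A$, then $\limsup\Phi_I(A_n)\le\Phi_I(A)$. If in addition each $A_n$ $I$-covers $Q$, then so does $A$.
\item If $\varphi$ is triangular with diagonal entries $a_j$, then $\Phi_I(\varphi A)=\Phi_I(A)\prod_{j\in I}a_j$.
\item If $\pi_I(A)\subset Q$, then $\Phi_I(A)\le|Q|$. Hence $\Phi_I(A)\le N(A,r)(2r)^k$.
\item If $A$ $I$-covers $Q$, then $Q\subset\pi_I(A)$ and $\Phi_I(A\cap\pi_I^{-1}Q)=|Q|$.
\end{enumerate}
\end{lemma}

\begin{proof}
All statements follow by induction on $d$. For (1), note that $t_n\to t$ implies $(A_n)_{t_n}\rightsquigarrow A_t$. In particular $t\mapsto\Phi_{I'}(A_t)$ is upper semicontinuous, so the integral is defined. If $1\in I$, apply the inductive hypothesis for each $t$, and use Fatou's lemma. If $1\notin I$, choose $t_n$ attaining the supremum, or realizing the covering, and pass to a convergent subsequence. For (2), note that $\varphi$ maps slices to slices by triangular maps with diagonal $a_2,\dots,a_d$. Parts (3) and (4) follow directly from the definitions.
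\end{proof}

The next lemma is a version for flags of N\"obeling's theorem that a $k$-dimensional compact set has a $k$-dimensional coordinate projection.

\begin{lemma}\label{thick}
Triangular maps preserve $I$-thickness. Every compact set $A\subset\R^d$ with $\dim_TA\ge k\ge0$ is $I$-thick for some $I$ with $k$ elements.
\end{lemma}

\begin{proof}
By Lemma \ref{vol}(1), the set of $t$ for which $A_t$ $I'$-covers a given rational box is closed. So Baire's theorem shows that, if $1\in I$, then $A$ is $I$-thick exactly when $A_t$ is $I'$-thick for all $t$ in some interval. If $1\notin I$, then $A$ is $I$-thick exactly when some slice is $I'$-thick. The first assertion follows by induction on $d$.

The second assertion is trivial for $k=0$. Let $k\ge1$, and take a Cantor manifold $Z\subset A$ as in (D3). If $Z$ lies in one slice, apply induction on $d$ to this slice. Otherwise $y_1$ maps $Z$ onto a nondegenerate interval. For each $t$ in the interior of this interval, $Z_t$ disconnects $Z$, so $\dim_TZ_t\ge k-1$. By induction $Z_t$ $I'$-covers a rational box, for some $I'$ with $k-1$ elements. By Baire's theorem, one pair of an index set and a box serves for an interval of $t$. So $A$ is $(\{1\}\cup I')$-thick.
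\end{proof}

\subsection{A Criterion for Charts}
The following lemma is modelled on the study of maps of bounded multiplicity by Bonk and Kleiner \cite{BK}.

\begin{lemma}\label{chart}
Let $X$ be a compact metric space with $\dim_TX\ge k\ge1$, and let $\pi:X\to\R^k$ be continuous. Suppose that
\begin{enumerate}
\item[(a)] the fibres of $\pi$ are totally disconnected;
\item[(b)] the image of each nonempty open set has nonempty interior;
\item[(c)] $\pi(A)\cap\pi(B)$ has empty interior for all disjoint compact sets $A,B$.
\end{enumerate}
Then $\pi:\pi^{-1}(O)\to O$ is a homeomorphism for some open ball $O$.
\end{lemma}

\begin{proof}
Let $V\subset X$ be open and $y\notin\pi(\partial V)$. Call $(V,y)$ \emph{essential} if no continuous map $\overline V\to\R^k\setminus\{y\}$ agrees with $\pi$ on $\partial V$. Essential pairs have two properties.

(i) If $(V,y)$ is essential, so is $(V,y')$ for every $y'$ in the component of $y$ in $\R^k\setminus\pi(\partial V)$. Indeed, a homeomorphism of $\R^k$ supported in that component takes $y'$ to $y$. In particular $\pi(V)$ contains a neighbourhood of $y$.

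(ii) If $(V,y)$ is essential, there are essential pairs $(V',y)$ with $V'\subset V$ of arbitrarily small diameter. Indeed, by (a) the compact set $\overline V\cap\pi^{-1}(y)$ is covered by finitely many small open sets $V_i$ with disjoint closures contained in $V$. If no $(V_i,y)$ were essential, we could modify $\pi$ on these sets so as to avoid $y$.

We first show that an essential pair exists. Suppose not, and take a cubical grid of small mesh in $\R^k$. For each open cube $P$, modify $\pi$ on $\pi^{-1}(P)$ to avoid the centre of $P$, and project radially to $\partial P$. This gives a continuous map $g$, uniformly close to $\pi$, from $X$ to the $(k-1)$-skeleton. Pull back by $g$ a fine open cover of the skeleton of multiplicity at most $k$. Given $\varepsilon>0$, by (a) and compactness, the $\pi$-preimage of any sufficiently small set is covered by finitely many disjoint open sets of diameter less than $\varepsilon$. So the members of the pulled back cover split into disjoint open sets of diameter less than $\varepsilon$. By (D2), $\dim_TX\le k-1$, a contradiction.

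By (i), there are $V$ and an open ball $O$ such that $(V,y)$ is essential for all $y\in O$. For $y\in O$, use (ii) to choose nested essential pairs $(V_n,y)$ shrinking to a point $\sigma(y)$. Then $\pi\sigma(y)=y$. If $(V',y)$ is any essential pair, then by (i) and (c) the set $\overline{V'}$ meets every $\overline{V_n}$, so it contains $\sigma(y)$. Since $(V_n,y')$ is essential for $y'$ near $y$, we get $\sigma(y')\in\overline{V_n}$. Thus $\sigma$ is continuous.

Finally, suppose that $x\in\pi^{-1}(O)$ and $x\neq\sigma(\pi x)$. Choose a small closed ball $Q\subset O$ around $\pi x$, and a compact neighbourhood $A$ of $x$ disjoint from $\sigma(Q)$ with $\pi(A)\subset Q$. By (b), the sets $A$ and $\sigma(Q)$ violate (c). So $\sigma$ is the inverse of $\pi$ over $O$.
\end{proof}

\section{Proof of Main Results}\label{proofs}

Theorem \ref{A} and the first part of Theorem \ref{B} are deduced from the following statement.

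\begin{theorem}\label{family}
Consider a $\kappa$-pinched affine family with $\dim_TX_s\ge k\ge0$ for all $s$, and suppose $(k-1)\kappa<k$. Then either some $X_s$ has a nonempty open subset homeomorphic to $\R^k$, or there is $c>0$ with $\lbd X_s\ge k+c$ for all $s$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We reduce to the case of triangular maps.

For $(s,R)\in S\times O(d)$ put $X_{(s,R)}=RX_s$. By the Gram--Schmidt process, $RA_{s,e}=TR'$ with $R'\in O(d)$ and $T$ lower triangular with positive diagonal. Here $T$ and $R'$ are unique and depend continuously on $(s,R)$. Set $(s,R)e=(se,R')$ and $\varphi_{(s,R),e}=R\varphi_{s,e}R'^{-1}$.

Now restrict to a minimal nonempty closed subset of $S\times O(d)$ that is invariant under all the transitions. Minimality gives (F1) on this subset, and (F1) for $S$ shows that it projects onto $S$. The other hypotheses are unchanged. So we may assume that all $\varphi_{s,e}$ are triangular.

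By (F1) and compactness, for each nonempty open $\mathcal O\subset S$ there is $j_0$ such that
\begin{equation}\label{reach}
\text{for every $s$ there is $w$ with $|w|\le j_0$ and $sw\in\mathcal O$.}
\end{equation}

{\bf Step 2.} We find one index set that serves for all $s$.

The sets $\{s:X_s\text{ $I$-covers }Q\}$, with $\#I=k$ and $Q$ rational, are closed. By Lemma \ref{thick} they cover $S$, so one of them has nonempty interior. Fix this $I$, and write $\Phi=\Phi_I$, $\pi=\pi_I$ and $v(s)=\Phi(X_s)$. By \eqref{reach} and Lemmas \ref{vol} and \ref{thick}, every $X_s$, and hence every cylinder, is $I$-thick, and $c\le v\le C$ on $S$. If $J(s,w)$ is the product of the diagonal entries of $A_{s,w}$ with indices in $I$, then
\begin{equation}\label{jac}
\Phi(X_{s,w})=J(s,w)\,v(sw),\qquad c\,J(s,w)\le\Phi(X_{s,w})\le C\,J(s,w).
\end{equation}

{\bf Step 3.} We show that either the dimension exceeds $k$, or $\Phi$ is additive for some $s$.

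Define the positive operator $Lu(s)=\sum_eJ(s,e)u(se)$, and put
\[
v_n(s)=L^nv(s)=\sum_{|w|=n}\Phi(X_{s,w}).
\]
Subadditivity gives $v=v_0\le v_1\le v_2\le\cdots$. Each $v_n$ is upper semicontinuous, so there is a point $s_0$ at which all of them are continuous.

Suppose $v_n(s_0)>v(s_0)$ for some $n$. Then $v_n-v\ge c$ on an open set $\mathcal O$. For any $s$, take $w$ as in \eqref{reach}, of length $j$. Then
\[
v_{n+j_0}(s)-v(s)\ge v_{n+j}(s)-v_j(s)=L^j(v_n-v)(s)\ge c\,J(s,w)\ge c' .
\]
So $L^pv\ge(1+\eta)v$ for $p=n+j_0$ and some $\eta>0$. Therefore $v_q\ge c(1+\eta)^{q/p}$ for all $q$. If $b^{q+1}\le3r<b^q$, a ball of radius $r$ meets at most one of the sets $X_{s,w^*}$, $|w|=q$, from (F3). By Lemma \ref{vol}(3) and \eqref{jac},
\[
N(X_s,r)(2r)^k\ge\sum_{|w|=q}\Phi(X_{s,w^*})\ge c\,v_q(s).
\]
Hence $\lbd X_s\ge k+\log(1+\eta)/(p\log(1/b))$ for all $s$, which is the second alternative.

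From now on we assume $v_n(s_0)=v(s_0)$ for all $n$, and we drop $s_0$ from the notation. If $k=0$, there is just one word of each length, so $X$ is a point. Let $k\ge1$.

If $w_1,\dots,w_p$ are words none of which is a prefix of another, then
\begin{equation}\label{add1}
\sum_i\Phi(X_{w_i})\le\Phi\Big(\bigcup_iX_{w_i}\Big).
\end{equation}
Indeed, take $n$ large and let $\mathcal W$ be the set of words of length $n$ that extend some $w_i$. Then
\[
\sum_{|w|=n}\Phi(X_w)=\Phi(X)\le\Phi\Big(\bigcup_iX_{w_i}\Big)+\sum_{|w|=n,\ w\notin\mathcal W}\Phi(X_w),
\]
and $\sum_i\Phi(X_{w_i})\le\sum_{w\in\mathcal W}\Phi(X_w)$.

Next let $A,B\subset X$ be disjoint and compact. For large $n$, no cylinder of level $n$ meets both. Apply \eqref{add1} to the cylinders of level $n$ that meet $A\cup B$, and let $n\to\infty$. By Lemma \ref{vol}(1),
\begin{equation}\label{add2}
\Phi(A\cup B)=\Phi(A)+\Phi(B).
\end{equation}

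{\bf Step 4.} We verify conditions (b) and (c) of Lemma \ref{chart}.

Every nonempty open subset of $X$ contains a cylinder, and cylinders are $I$-thick. This gives (b).

Suppose that $A,B$ are disjoint compact sets and $\pi(A)\cap\pi(B)$ contains an open ball. Take a small cylinder $X_w$ through a point of $A$, projecting into this ball. It $I$-covers a box $Q\subset\pi(B)$. Take a small cylinder $X_{w'}$ through a point of $B$, projecting into the interior of $Q$. It $I$-covers a box $Q'\subset Q$. If the cylinders are small enough, they are disjoint, and both $I$-cover $Q'$. By \eqref{add2} and Lemma \ref{vol}(3),(4),
\[
2|Q'|=\Phi\big((X_w\cup X_{w'})\cap\pi^{-1}Q'\big)\le|Q'| .
\]
This contradiction proves (c).

{\bf Step 5.} We verify condition (a). This is the only step that uses pinching.

Let $i=\min I$. The coordinates $y_1,\dots,y_{i-1}$ are constant on $X$. Otherwise there are two cylinders $A,B$ with disjoint projections to these coordinates. Then $\Phi(A\cup B)=\max\{\Phi(A),\Phi(B)\}$, contrary to \eqref{add2}. Since $\varphi_w$ is triangular, $y_1,\dots,y_{i-1}$ are also constant on $X_{s_0w}$. So the oscillation of $y_i$ on $X_w$ is at most $Ca(w)$, where $a(w)$ is the $i$-th diagonal entry of $A_w$.

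Let $Z$ be a continuum contained in a fibre of $\pi$. For small $\rho>0$, consider the words $w$ such that $a(w)\le\rho$ while no proper prefix has this property. None is a prefix of another, and their cylinders cover $X$. They satisfy $a(w)\ge c\rho$ and $|w|\ge c\log(1/\rho)$. So the largest norm $R_\rho$ among their matrices tends to $0$ with $\rho$.

For a dyadic number $R$, let $\mathcal W_R$ consist of those words for which $X_w$ meets $Z$ and $R/2<\|A_w\|\le R$. The corresponding cylinders all project into one box of volume $C\rho R^{k-1}$. Every diagonal entry of $A_w$ is at least $m(A_w)$. So by \eqref{jac} and pinching, $\Phi(X_w)\ge c\rho R^{\kappa(k-1)}$ for $w\in\mathcal W_R$. By \eqref{add1},
\[
\#\mathcal W_R\le CR^{(k-1)(1-\kappa)} .
\]
Since $Z$ is connected,
\[
\diam Z\le\sum_R\sum_{w\in\mathcal W_R}\diam X_w\le C\sum_{R\le2R_\rho}R^{\,k-\kappa(k-1)} .
\]
The exponent is positive, so the right side tends to $0$ with $\rho$. Hence $Z$ is a point.

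Lemma \ref{chart} now gives the first alternative.
\end{proof}

\begin{remark}
Step 5 is a combinatorial analogue of the proofs that mappings of finite distortion have totally disconnected fibres \cite{MV}. The example in Theorem \ref{B} has the kind of singularity found by Ball \cite{Ba} in that theory: a projection of degree one collapses a segment.
\end{remark}

To apply Theorem \ref{family} we linearize the unstable manifolds. This is the non-stationary linearization of \cite{GK,Sa,KS}. We include the proof, since we need it for $C^{1+\alpha}$ laminations.

Let $\hat x=(x_n)_{n\ge0}$ be a backward orbit in $\Lambda$, so $f(x_{n+1})=x_n$. Let $W(\hat x)$ be the local unstable manifold of $x_0$. For a repeller it is a ball around $x_0$, and $f^{-n}$ denotes the inverse branch along $\hat x$.

\begin{lemma}\label{lin}
Suppose that $E^u$ is $\kappa$-pinched with $\kappa<1+\alpha$. If $\beta$ is small, there are $C^1$ embeddings $H_{\hat x}:W(\hat x)\to E^u(x_0)$, uniformly bi-Lipschitz and continuous in $\hat x$, with the following properties.
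\begin{enumerate}
\item $H_{\hat x'}\circ f^{-1}=Df^{-1}(x_0)\circ H_{\hat x}$, where $\hat x'=(x_{n+1})_{n\ge0}$.
\item If $y_0\in W(\hat x)\cap\Lambda$ and $y_n=f^{-n}y_0$, then $H_{\hat y}\circ H_{\hat x}^{-1}$ is affine on each component of its domain.
\end{enumerate}
\end{lemma}

\begin{proof}
Use an adapted metric, and uniformly $C^{1+\alpha}$ charts of the local unstable manifolds by balls of radius $\beta$ in $E^u(x_n)$, tangent to the identity at the centre. Let $g_n$ represent $f^{-1}$ from the chart at $x_{n-1}$ to the chart at $x_n$. Put
\[
G_n=g_n\circ\cdots\circ g_1,\qquad L_n=DG_n(0),\qquad h_n=L_n^{-1}G_n .
\]
Pinching gives $\|L_n^{-1}\|\le C\|L_n\|^{-\kappa}$. As long as $\|Dh_n-\mathrm{Id}\|\le1/2$, we have $|G_nz|\le2\|L_n\||z|$, and so
\begin{align*}
\|Dh_{n+1}(z)-Dh_n(z)\|&=\big\|L_{n+1}^{-1}\big(Dg_{n+1}(G_nz)-Dg_{n+1}(0)\big)L_nDh_n(z)\big\|\\
&\le C\beta^\alpha\|L_n\|^{1+\alpha-\kappa}.
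\end{align*}
The right side decays exponentially in $n$, and its sum is at most $1/2$ if $\beta$ is small. By induction the bound holds for all $n$. So $h_n$ converges in $C^1$, uniformly in $\hat x$, to an embedding $H_{\hat x}$. Property (1) follows from the definition.

For (2), let $\tau_n$ be the change of charts from $x_n$ to $y_n$, and let $\tilde L_n,\tilde h_n$ be the objects associated with $\hat y$. Then
\[
D(\tilde h_n\circ\tau_0)(z)\,Dh_n(z)^{-1}=\tilde L_n^{-1}D\tau_n(G_nz)L_n .
\]
Evaluating at the point $z$ that represents $y_0$ shows that $\|\tilde L_n^{-1}\|\le C\|L_n^{-1}\|$. So the right side varies with $z$ by at most $C\|L_n\|^{1+\alpha-\kappa}$, which tends to $0$. Hence $H_{\hat y}\circ H_{\hat x}^{-1}$ has constant derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take a Markov partition $\{R_a\}$ of diameter much smaller than $\beta$; see \cite{Bo75}, and \cite{PU} for repellers. Let $S$ be the space of admissible sequences $s=(s_j)_{j\le0}$, and let $se$ be obtained by appending the symbol $e$. Transitivity gives (F1).

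Let $Y_s$ be the set of points coded by admissible two-sided sequences with past $s$. For a basic set, $Y_s$ is the intersection of $R_{s_0}$ with a local unstable manifold. For a repeller, $Y_s=R_{s_0}$, and ``slice'' will mean $\Lambda$. In both cases $Y_s$ is the closure of its interior in the slice, and
\[
Y_s=\bigcup_ef^{-1}Y_{se}.
\]
For different words $w$ of length $n$, the sets $f^{-n}Y_{sw}$ have disjoint interiors in the slice. Every nonempty open subset of a slice contains a homeomorphic copy of each $Y_s$, and every slice is covered by countably many such copies. So all these sets have topological dimension $k$.

Attach to $s$ a future depending only on $s_0$. This defines a backward orbit $\hat p_s$, continuous in $s$, which starts at a point $p_s\in Y_s$. As $S$ is totally disconnected, the spaces $E^u(p_s)$ can be identified with $\R^d$ isometrically and continuously. Put
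\[
H_s=H_{\hat p_s},\qquad X_s=H_s(Y_s),\qquad \varphi_{s,e}=H_s\circ f^{-1}\circ H_{se}^{-1}.
\]
By Lemma \ref{lin}, $\varphi_{s,e}$ is the restriction of an affine map. Moreover $A_{s,w}$ is the product of $Df^{-|w|}|_{E^u(p_{sw})}$ with a uniformly bounded matrix having uniformly bounded inverse. This gives (F2) and $\kappa$-pinching.

For each symbol $a$, choose a word $u_a$ whose cylinder lies in the interior of $Y_s$, for one past $s$ ending in $a$. By the product structure of $R_a$ and compactness, there is $\delta>0$ such that, for every past $s$ ending in $a$, the $\delta$-neighbourhood of this cylinder in the slice lies in $Y_s$. For a word $w$ of length $n$ ending in $a$, put $w^*=wu_a$. Since $f$ is Lipschitz, the open $b^n$-neighbourhood in the slice of the cylinder of $w^*$ lies in $f^{-n}Y_{sw}$, for some $b>0$. The interiors of these sets are disjoint, so (F3) holds after decreasing $b$.

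We apply Theorem \ref{family}. Every slice contains a bi-Lipschitz copy of some $X_s$, so the second alternative gives the stated lower bound.

In the first alternative, some $Y_s$ has an open subset homeomorphic to $\R^k$, and this subset meets the interior of $Y_s$. So the set $G$ of points $x\in\Lambda$ near which the slice through $x$ is a $k$-manifold is nonempty. It is open and invariant. For a basic set, $G$ is saturated by stable sets in $\Lambda$, because holonomies are local homeomorphisms. The orbit of each such stable set is dense, so $G=\Lambda$. For a repeller, $f|_\Lambda$ is a local homeomorphism and the iterated preimages of any point are dense, so again $G=\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A basic set is locally homeomorphic to the product of an unstable and a stable slice. Hence $\dim_T\Lambda\le k_u+k_s$. If $\Lambda$ is not a manifold, then the unstable or the stable slices are not manifolds. By Theorem \ref{A} and (D1), the lower box dimensions of the two slices then add up to more than $k_u+k_s$.

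In case (2) the product structure is bi-Lipschitz, so $\lbd\Lambda$ is at least this sum. In case (1), \eqref{pinch} holds with $\kappa$ close to $1$. By the main theorem of \cite{WWCZ}, $\dim_H\Lambda$ equals the sum of the lower box dimensions of the two slices. For an average conformal repeller, $\dim_H\Lambda=\lbd\Lambda$ by \cite{BCH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Take $S$ to be a point. Choose a word $u$ with $\varphi_u(K)\subset U$, and put $w^*=wu$. The distance from $\varphi_{w^*}(K)$ to the complement of $\varphi_w(U)$ is at least $c\,m(A_w)$, which gives (F3). Every nonempty open subset of $K$ contains a homeomorphic copy of $K$. So the claim follows from Theorem \ref{family}.

(2) {\bf Step 1.} We construct the maps. Let $\Delta=\{0\le y\le x\le1\}$, and let $\Gamma$ be the closed polygon with successive vertices
\[
O_0=(0,0,0),\quad P=(1,0,0),\quad Q=(1,1,1),\quad O_1=(0,0,1).
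\]
For a large integer $n$, take the $n$ maps
\[
(x,y,z)\mapsto\Big(\frac xn,\ \frac{jx+y}{n^2},\ \frac{z+j}n\Big),\qquad 0\le j<n .
\]
As chains modulo $2$, the images of $\Gamma$ add up to the polygon $O_0P'Q'O_1$, where $P'=(1/n,0,0)$ and $Q'=(1/n,1/n,1)$. This polygon differs from $\Gamma$ by the boundaries of the triangles $P'PQ$ and $P'QQ'$.

Divide each of these two triangles into $M^2$ congruent triangles. For each small triangle, let $G$ be its barycentre and $G'=G+(0,0,\varepsilon/M)$. For each of the six pairs consisting of a vertex $V$ and the midpoint $W$ of an adjacent edge, take the affine map sending $O_0,P,Q,O_1$ to $G,V,W,G'$. The six images of $\Gamma$ share the segment $GG'$, and they add up to the boundary of the small triangle.

Call all these maps $\varphi_i$. They satisfy
\begin{equation}\label{chain}
\Gamma=\sum_i\varphi_i(\Gamma)\pmod 2 .
\end{equation}
Each acts on $(x,y)$ by an affine map with linear part $T_i$, and multiplies vertical vectors by some $\lambda_i>0$. The planar images of $\Delta$ tile $\Delta$, so $\sum_i|\det T_i|=1$.

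The linear parts of the first $n$ maps satisfy $\|A\|\le2/n$ and $m(A)\ge1/(2n^2)$. Since $\kappa>2$, we can fix $n>4$ so that $m(A)\ge\|A\|^\kappa$. We have $\sum_i\lambda_i\|T_i\|\le2/n+C\varepsilon$ with $C$ independent of $M$ and $\varepsilon$. Fix $\varepsilon$ so that this sum is less than $1$. The linear parts of the other maps are $1/M$ times matrices from a finite set independent of $M$. So for large $M$ they too are contractions with $m(A)\ge\|A\|^\kappa$. This inequality passes to products.

Thus the attractor $K$ is $\kappa$-pinched. It projects onto $\Delta$, and it satisfies the strong open set condition with $U=\operatorname{int}\Delta\times(-L,L)$ for large $L$.

{\bf Step 2.} We compute the dimensions. The second exterior power of the linear part of $\varphi_i$ is block triangular, with diagonal blocks $\lambda_iT_i$ and $\det T_i$. Hence $\sum_{|w|=q}\|\wedge^2A_w\|$ is bounded in $q$. By Falconer's bound \cite{Fa88}, the upper box dimension of $K$ is at most $2$.

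By \eqref{chain}, $\Gamma\subset\bigcup_i\varphi_i(\Gamma)$, so $\Gamma\subset K$. Iterating \eqref{chain} shows that $\Gamma$ bounds modulo $2$ in every neighbourhood of $K$. A retraction of $K$ onto $\Gamma$ would extend to a neighbourhood of $K$, so there is no such retraction. By (D2), $\dim_TK\ge2$. By (D1), all the dimensions equal $2$.

{\bf Step 3.} We show that there is no embedding $h:K\to\R^2$. This suffices, as every nonempty open subset of $K$ contains a copy of $K$.

Since $\varphi_i(K)$ does not retract onto $\varphi_i(\Gamma)$, the set $h(\varphi_iK)$ would contain the Jordan domain bounded by $h(\varphi_i\Gamma)$. Six of these Jordan curves share an arc. An arc has only two sides, so two of the domains overlap. Then $\varphi_i(K)\cap\varphi_j(K)$ has interior in $K$ for some $i\ne j$, and so contains a cylinder. But a cylinder projects onto a triangle in the $(x,y)$-plane, whereas this intersection projects into a segment.
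\end{proof}

We turn to Theorem \ref{C}, for which no linearization is available. Consider a finite strongly connected directed graph, with a closed ball $B_a\subset\R^d$ for each vertex $a$. For each edge $e$ from $a$ to $b$, let $\varphi_e:B_b\to\operatorname{int}B_a$ be a $C^\infty$ embedding with $\|D\varphi_e\|\le\theta<1$. Let $K_a$ be the nonempty compact sets with $K_a=\bigcup_e\varphi_e(K_b)$. For a path $w$ from $a$ to $b$, the set $K_w=\varphi_w(K_b)\subset K_a$ is again called a cylinder.

\begin{theorem}\label{curve}
If every $K_a$ is connected and has more than one point, then either all $K_a$ are arcs, or $\dim_HK_a>1$ for all $a$.
\end{theorem}

Each $K_b$ has a bi-Lipschitz embedding into each $K_a$, and a nondegenerate subcontinuum of an arc is an arc. So we may assume that no $K_a$ is an arc, and that the common Hausdorff dimension is less than $2$. We prepare two lemmas under these assumptions.

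Let $D$ be the largest number of edges leaving a vertex, and fix an integer $r\ge2$ with $D\theta^r<1$. Let $\mathcal C_a$ be the space of functions on $B_a$ with Lipschitz derivatives of order $r-1$. Put $[v]=\sum_{j=1}^rt^j\|D^jv\|_\infty$. By the chain rule, we can fix $t>0$ so small that $[v\circ\varphi_e]\le\theta_1[v]$ for all edges, with $\theta_1<1$. For $u\in\mathcal C_a$ define
\[
\|u\|=\inf\{[v]:v\in\mathcal C_a,\ v=u\text{ on }K_a\},\qquad |u|=\text{length of the interval }u(K_a).
\]
The first lemma is an inequality of Lasota--Yorke type.

\begin{lemma}\label{LY}
For each $n$ there is $C_n$ such that, for all paths $w$ of length $n$,
\[
\|u\circ\varphi_w\|\le\theta_1^n\|u\|\qquad\text{and}\qquad\|u\circ\varphi_w\|\le3\theta^{rn}\|u\|+C_n|u\circ\varphi_w| .
\]
\end{lemma}

\begin{proof}
The first inequality follows from the choice of $t$. If the second fails for a path $w$ ending at $b$, there are $v_j$ with $[v_j]=1$ and
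\[
\|v_j\circ\varphi_w\|>3\theta^{rn}+j\,|v_j\circ\varphi_w| .
\]
After subtracting constants and passing to a subsequence, $v_j\to v$ in $C^{r-1}$, with $[v]\le1$. Since $|v_j\circ\varphi_w|\le1/j$, the function $v\circ\varphi_w$ is constant on $K_b$. The chain rule then gives the contradiction
\[
\|v_j\circ\varphi_w\|\le[(v_j-v)\circ\varphi_w]\le\theta^{rn}[v_j-v]+C\|v_j-v\|_{C^{r-1}}\le2\theta^{rn}+o(1).\qedhere
\]
\end{proof}

The second lemma says that every smooth function folds $K_a$. The constant rank argument in its proof is similar to one used by Stoyanov \cite{St} for tangent bundles of basic sets.

\begin{lemma}\label{fold}
For each $M$ there are $\ell$ and $c_0>0$ with the following property. If $J\subset u(K_a)$ is a nondegenerate compact interval and $\|u\|\le M|J|$, then there are paths $w,w'$ of length at most $\ell$ with
\[
K_w\cap K_{w'}=\emptyset\qquad\text{and}\qquad|u(K_w)\cap u(K_{w'})\cap J|\ge c_0|J| .
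\]
\end{lemma}

\begin{proof}
Normalize $J=[0,1]$, and replace $u$ by a function with the same values on $K_a$ and $[u]\le2M$. Such functions form a compact set in the uniform norm, and each interval $u(K_w)$ depends continuously on $u$. So it suffices to find, for each $u$, two disjoint cylinders whose images overlap in a nondegenerate subinterval of $J$.

For $x\in K_a$ consider the vector space
\[
Z_a(x)=\{Dv(x):v\in\mathcal C_a,\ v=0\text{ on }K_a\}.
\]
Its dimension is lower semicontinuous in $x$, and $Z_a(\varphi_wx)\circ D\varphi_w(x)\subset Z_b(x)$ for every path $w$ from $a$ to $b$. So the set of points where the dimension takes its least value $q$ is closed and invariant under all $\varphi_e$. By strong connectedness this set is all of every $K_a$. Thus the inclusions above are equalities. Moreover, $K_a$ lies locally in a $C^{1,1}$ submanifold $\Sigma=\{v_1=\dots=v_q=0\}$, and $Z_a(x)$ is the annihilator of $T_x\Sigma$.

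Let $E=K_a\cap u^{-1}(\operatorname{int}J)$. Suppose that every cylinder in $E$ has a subcylinder on which $u$ is constant. On such a subcylinder $Du(x)\in Z_a(x)$, and by continuity this holds on all of $E$. So the points of $E$ are critical for $u|_\Sigma$, and locally $|u(x)-u(x')|\le C|x-x'|^2$ on $E$. This gives $1=\dim_Hu(E)\le\frac12\dim_HK_a<1$, which is absurd. Hence there is a cylinder $K_w\subset E$ such that $u$ is nonconstant on each of its subcylinders.

Suppose that disjoint subcylinders of $K_w$ never have images overlapping in a nondegenerate interval. Since $K_w$ is not an arc, there are $x\neq x'$ in $K_w$ with $u(x)=u(x')=y$. The images of small subcylinders through $x$ or $x'$ are nondegenerate intervals containing $y$. So, after exchanging $x$ and $x'$ if necessary, those through $x$ lie in $[y,\infty)$ and those through $x'$ lie in $(-\infty,y]$. For the same reason $K_w$ contains no third point with value $y$.

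The subcylinders of a given level through a point form a neighbourhood of it in $K_w$. Therefore $\{x\}\cup\{u>y\}$ and $\{x'\}\cup\{u<y\}$ are open in $K_w$. They partition $K_w$, which contradicts connectedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Fix $a$ and a linear function $g$ that is nonconstant on $K_a$. We show that almost every fibre of $g$ has Hausdorff dimension at least some $\delta>0$. The theorem then follows from (D4).

Choose $n$ with $2\theta_1^n+3D^n\theta^{rn}\le1/4$. Put $M=8C_n$, and take $\ell,c_0$ from Lemma \ref{fold}.

{\bf Step 1.} We define a Markov chain. Its states are pairs $(w,J)$, where $w$ is a path from $a$ and $J\subset g(K_w)$ is a nondegenerate compact interval. Put
\[
Q(w,J)=\|g\circ\varphi_w\|/|J| .
\]
The chain starts from the empty path and $J_0=g(K_a)$. It is driven by a point $y$, uniform in $J_0$, and by independent tosses of a fair coin. Given the history of the chain, $y$ will be uniform in the current interval $J$.

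If $Q>M$, choose a minimal cover of $J$ by intervals $g(K_{wv})$ with $|v|=n$. Partition $J$ into nondegenerate intervals $J_v\subset g(K_{wv})$, one for each member of the cover. Move to the state $(wv,J_v)$ for which $y\in J_v$.

By minimality, at most two members of the cover are not contained in $J$, and the others have total length at most $2|J|$. Apply the first inequality of Lemma \ref{LY} to the former, and the second to the latter. The next value $Q'$ satisfies
\begin{equation}\label{drift}
\mathbb E\,Q'=\frac1{|J|}\sum_v\|g\circ\varphi_{wv}\|\le(2\theta_1^n+3D^n\theta^{rn})Q+2C_n\le Q/2 .
\end{equation}

If $Q\le M$, apply Lemma \ref{fold} to $g\circ\varphi_w$. This gives paths $v,v'$ of length at most $\ell$ with $K_v\cap K_{v'}=\emptyset$, and an interval $J^*\subset J\cap g(K_{wv})\cap g(K_{wv'})$ with $|J^*|\ge c_0|J|$. If $y\in J^*$, toss the coin and move to $(wv,J^*)$ or $(wv',J^*)$ accordingly. Otherwise keep $w$, and replace $J$ by the closure of the component of $J\setminus J^*$ that contains $y$. There are at most three intervals, so in this case $\mathbb E\,Q'\le3M$.

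{\bf Step 2.} We show that the coin is tossed with positive frequency. By \eqref{drift}, the chain almost surely enters $\{Q\le M\}$. From any state in this set, the return time $\tau$ satisfies
\[
\mathbb P(\tau>j)\le M^{-1}\,\mathbb E[Q_j;\tau\ge j]\le3\cdot2^{1-j}.
\]
At each visit a toss occurs with conditional probability at least $c_0$. By the strong law of large numbers for martingale differences, there is a constant $\gamma>0$ such that, almost surely, the number $N_j$ of tosses in the first $j$ steps is at least $\gamma j$ for all large $j$. In particular the cylinders shrink to a point $x\in K_a$, and $g(x)=y$.

{\bf Step 3.} We estimate the law $\nu_y$ of $x$ given $y$. Take two coin sequences with the same $y$, and suppose that they first differ at a toss made within the first $j$ steps. The resulting points lie in $\varphi_w(K_v)$ and $\varphi_w(K_{v'})$, where $|w|\le j\max\{n,\ell\}$ and $K_v,K_{v'}$ is one of finitely many pairs of disjoint compact sets. So they are more than $b^j$ apart, for a constant $b\in(0,1)$. Almost surely, therefore,
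\[
\nu_y\big(B(x,b^j)\big)\le2^{-N_j}\le2^{-\gamma j}\qquad\text{for all large }j .
\]
By the mass distribution principle, $\dim_H(K_a\cap g^{-1}(y))\ge\gamma\log2/\log(1/b)$ for almost every $y\in J_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The first statement is Theorem \ref{curve} for a graph with one vertex.

Let $\Lambda$ be an infinite locally connected repeller. By transitivity it has no isolated points. Use an adapted metric, and cover $\Lambda$ by finitely many nondegenerate continua $D_a\subset\Lambda$ of diameter at most $\varepsilon$, each with nonempty interior in $\Lambda$. Draw an edge from $a$ to $b$ for each local inverse branch $\varphi$ of $f$ with $\varphi(D_b)\cap D_a\neq\emptyset$. By transitivity the graph is strongly connected. Let $B_a$ be the ball of radius $L\varepsilon$ in an exponential chart centred at a point of $D_a$. If $L$ is large and $\varepsilon$ is then chosen small, the branches are contractions from $B_b$ into $\operatorname{int}B_a$.

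We have $D_a\subset\bigcup_e\varphi_e(D_b)$, and each set in this union meets $D_a$. Iterating, we obtain an increasing sequence of continua in $\Lambda$ that converges to $K_a$. So $K_a$ is a continuum with $D_a\subset K_a\subset\Lambda$.

If $\dim_H\Lambda\le1$, then $K_a$ is an arc by Theorem \ref{curve}. Since $K_a$ has interior in $\Lambda$, the set $\Lambda$ is a $1$-manifold near some point. As at the end of the proof of Theorem \ref{A}, it is then a $1$-manifold everywhere. Being compact, it is a finite union of disjoint circles.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} J. M. Ball, \emph{Global invertibility of Sobolev functions and the interpenetration of matter}, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981), 315--328.

\bibitem{BCH} J. Ban, Y. Cao and H. Hu, \emph{The dimensions of a non-conformal repeller and an average conformal repeller}, Trans. Amer. Math. Soc. 362 (2010), 727--751.

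\bibitem{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport, \emph{Hausdorff dimension of planar self-affine sets and measures}, Invent. Math. 216 (2019), 601--659.

\bibitem{BJ} C. J. Bishop and P. W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997), 1--39.

\bibitem{BK} M. Bonk and B. Kleiner, \emph{Rigidity for quasi-M\"obius group actions}, J. Differential Geom. 61 (2002), 81--106.

\bibitem{Bo75} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{Bo79} R. Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ. Math. IH\'ES 50 (1979), 11--25.

\bibitem{CPZ} Y. Cao, Y. Pesin and Y. Zhao, \emph{Dimension estimates for non-conformal repellers and continuity of sub-additive topological pressure}, Geom. Funct. Anal. 29 (2019), 1325--1368.

\bibitem{DSU} T. Das, D. Simmons and M. Urba\'nski, \emph{Dimension rigidity in conformal structures}, Adv. Math. 308 (2017), 1127--1186.

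\bibitem{Fa88} K. J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 339--350.

\bibitem{Fa94} K. J. Falconer, \emph{Bounded distortion and dimension for non-conformal repellers}, Math. Proc. Cambridge Philos. Soc. 115 (1994), 315--334.

\bibitem{GK} M. Guysinsky and A. Katok, \emph{Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations}, Math. Res. Lett. 5 (1998), 149--163.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Kae} A. K\"aenm\"aki, \emph{Geometric rigidity of a class of fractal sets}, arXiv:1701.08586.

\bibitem{KS} B. Kalinin and V. Sadovskaya, \emph{Global rigidity for totally nonsymplectic Anosov $\mathbb Z^k$ actions}, Geom. Topol. 10 (2006), 929--954.

\bibitem{Kap} M. Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. 18 (2009), 2017--2054.

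\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, \emph{Dimensions of surface repellers and attractors of non-linear planar IFSs}, arXiv:2608.30744.

\bibitem{MV} J. J. Manfredi and E. Villamor, \emph{An extension of Reshetnyak's theorem}, Indiana Univ. Math. J. 47 (1998), 1131--1145.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MU} V. Mayer and M. Urba\'nski, \emph{Finer geometric rigidity of limit sets of conformal IFS}, Proc. Amer. Math. Soc. 131 (2003), 3695--3702.

\bibitem{PU} F. Przytycki and M. Urba\'nski, \emph{Conformal Fractals: Ergodic Theory Methods}, Cambridge University Press, 2010.

\bibitem{PSW} C. Pugh, M. Shub and A. Wilkinson, \emph{H\"older foliations}, Duke Math. J. 86 (1997), 517--546.

\bibitem{RS} H. Ren and W. Shen, \emph{A dichotomy for the Weierstrass-type functions}, Invent. Math. 226 (2021), 1057--1100.

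\bibitem{Sa} V. Sadovskaya, \emph{On uniformly quasiconformal Anosov systems}, Math. Res. Lett. 12 (2005), 425--441.

\bibitem{St} L. Stoyanov, \emph{Tangent bundles to regular basic sets in hyperbolic dynamics}, arXiv:1009.0102.

\bibitem{Su} D. Sullivan, \emph{Conformal dynamical systems}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 725--752.

\bibitem{WWCZ} J. Wang, J. Wang, Y. Cao and Y. Zhao, \emph{Dimensions of $C^1$-average conformal hyperbolic sets}, Discrete Contin. Dyn. Syst. 40 (2020), 883--905.

\bibitem{Zd} A. Zdunik, \emph{Parabolic orbifolds and the dimension of the maximal measure for rational maps}, Invent. Math. 99 (1990), 627--649.

\end{thebibliography}

\end{document}
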